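# Amenability and uniqueness of the von Neumann continuous factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara and Claramunt characterized von Neumann's continuous factor $\mathcal M_K$ by local approximation with matricial algebras. We show that a Følner condition suffices, in analogy with the passage from the Murray–von Neumann uniqueness theorem to Connes' theorem. It follows that the continuous ring of any countable amenable ICC group, over a conjugation-closed field $k\subseteq\mathbb C$, is either simple artinian or isomorphic to $\mathcal M_k$. This answers a question of Elek and Jaikin-Zapirain. It also follows that $\mathcal M_D\cong\mathcal M_K$ for every countably generated amenable division algebra $D$ with centre $K$. The main tool is a min–max formula valid in every continuous factor.

## 1. Introduction

A *continuous factor* is a simple, von Neumann regular, right and left self-injective ring $Q$ of type $\mathrm{II}_f$. It has a unique rank function $N$, it is complete in the metric $N(x-y)$, and its centre $K$ is a field. For a division ring $D$, let $\mathcal M_D$ be the rank completion of $\varinjlim M_{2^j}(D)$.

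Subalgebras are unital. A $K$-algebra is *matricial* if it is a finite product of algebras $M_n(K)$. Call a subset of $Q$ *approximately matricial* if, for every $\varepsilon>0$, each of its finite subsets lies within distance $\varepsilon$ of a matricial $K$-subalgebra of $Q$. Call $Q$ *countably based* if it has a dense $K$-subalgebra of countable dimension.

### Known results

Von Neumann proved that $\mathcal M_D$ is unchanged if $(2^j)$ is replaced by another factor sequence [Ha]. Ara and Claramunt obtained the following stronger result, which we will use.

**Theorem AC** [AC, Theorem 2.2]. *A countably based continuous factor $Q$ is isomorphic to $\mathcal M_K$ as a $K$-algebra if and only if $Q$ is approximately matricial.*

They allow any base field, but their conditions force it to be the centre. The other results in this direction are as follows.

* Non-discrete extremal completions of ultramatricial $D$-rings are isomorphic to $\mathcal M_D$ [AC, Theorem 3.2]. Jiang [Ji] recently extended this to Bratteli systems over any ring with a Sylvester rank function. In both results, the coefficient ring is fixed and the matrix approximations are given.
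* Dawkins and Halperin [DH] proved $\mathcal M_D\cong\mathcal M_K$ for $D$ finite-dimensional over its centre $K$. That isomorphism already exists between suitable uncompleted limits, which is impossible if $D$ is transcendental over $K$.
* Let $G$ be a countable group and $k\subseteq \mathbb C$ a field closed under conjugation. Write $c_k(G)$ for the rank completion of the $*$-regular closure of $k[G]$ in the algebra $\mathcal U(G)$ of affiliated operators. Elek showed that amenable group algebras *embed* in completions of ultramatricial algebras [E3], and that $c_{\mathbb C}(\mathbb Z_2\wr H)\cong\mathcal M_{\mathbb C}$ for countably infinite amenable $H$ [E4]. See [AC2] for crossed products by $\mathbb Z$.

Elek and Jaikin-Zapirain asked whether, for every countable amenable ICC group $G$, the ring $c_k(G)$ is of the form $M_n(D)$ or $\mathcal M_D$ for a division ring $D$ with centre $k$ [AC, §1].

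### New results

**Definition.** Let $S\subseteq Q$ be finite and $\varepsilon>0$. A nonzero finite-dimensional $K$-subspace $V\subseteq Q$ is *$(S,\varepsilon)$-Følner* if

* **(F1)** $\dim_K(V+sV)\le(1+\varepsilon)\dim_KV$ for all $s\in S$;
* **(F2)** $\dim_K(aV)\ge (N(a)-\varepsilon)\dim_KV$ for all $a\in Q$.

This is modelled on Connes' Følner condition [Co]. Condition (F2) will be automatic in our applications.

A division $K$-algebra is *amenable* [E2] if, for each finite subset $S$ and each $\varepsilon>0$, it contains a nonzero finite-dimensional subspace satisfying (F1).

The *dominion* of a subalgebra $A\subseteq Q$ is
$$\operatorname{Dom}(A)=\{r\in Q: r\otimes1=1\otimes r\text{ in }Q\otimes_AQ\}.$$
It is a subalgebra that contains $A$ and is closed under inverses. A set $X$ *rationally generates* $Q$ if the $K$-algebra generated by $X$ has dense dominion. That algebra need not itself be dense or regular.

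**Theorem A.** *Let $Q$ be a continuous factor whose centre is an arbitrary field $K$. The following are equivalent.*

1. *$Q\cong\mathcal M_K$ as $K$-algebras.*
2. *$Q$ is countably based, and for all $x_1,\dots,x_r\in Q$ and $\varepsilon>0$ there are $y_i\in Q$ with $N(x_i-y_i)<\varepsilon$ that admit a $(\{y_1,\dots,y_r\},\varepsilon)$-Følner subspace.*
3. *$Q$ is countably based, and every finite subset of $Q$ lies arbitrarily close to subalgebras of the form $\prod_{i=1}^l M_{n_i}(D_i)$. Here the $D_i$ are amenable division $K$-algebras, which may vary with the approximation.*
4. *$Q$ is rationally generated by a countable set $X$ such that $(S,\varepsilon)$-Følner subspaces exist for all finite $S\subseteq X$ and all $\varepsilon>0$.*

Theorem AC is the case $D_i=K$ of (3). Conditions (2) and (4) assume no approximating matrix algebras at all.

**Theorem B.** *Let $D$ be a division ring with centre $K$. If $D$ is amenable and countably generated as a division $K$-algebra, then $\mathcal M_D\cong\mathcal M_K$.*

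**Theorem C.** *Let $G$ be a countable amenable ICC group and $k\subseteq\mathbb C$ a field closed under conjugation. If the von Neumann ranks of all matrices over $k[G]$ lie in $\frac1m\mathbb Z$ for some $m$, then $c_k(G)\cong M_n(D)$ for a division ring $D$ with centre $k$. Otherwise*
$$c_k(G)\cong\mathcal M_k\quad\text{as $k$-algebras.}$$
*The second case occurs whenever $G$ has finite subgroups of unbounded order.*

Thus the question of Elek and Jaikin-Zapirain has a positive answer, and in the continuous case one can always take $D=k$. For example, $c_k(G)\cong \mathcal M_k$ for the first Grigorchuk group. Section 7 shows that the isomorphism cannot in general preserve the involution, and that the amenability hypothesis cannot simply be dropped.

## 2. Conventions

In Sections 2–4, $Q$ is a continuous factor with centre $K$, and $\dim$ means $\dim_K$. A *module* is a finitely generated projective right $Q$-module. Submodules and right ideals are finitely generated. We use the following standard facts [Go, Chapters 1, 9, 10, 16, 21].

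* Kernels, images and cokernels of maps between modules are modules, and every submodule is a direct summand.
* There is an additive dimension function $d$ on modules, positive on nonzero modules, with $d(xQ)=N(x)$. For a matrix $M$ over $Q$, we write $\operatorname{rk}M$ for the dimension of its image.
* Modules of equal dimension are isomorphic, and a module $P$ has submodules of every dimension in $[0,d(P)]$.
* $Q$ is unit-regular. A nonzero corner $eQe$ is a continuous factor with rank function $N/N(e)$.

If $P\ne0$, then $\operatorname{End}(P)$ is Morita equivalent to $Q$, so its centre is $K$. It contains a full system of $n\times n$ matrix units for every $n$. It is generated as a ring by its idempotents, because any ring $M_2(R)$ is generated by the idempotents $e_{11}+re_{12}$ and $e_{11}+re_{21}$, $r\in R$.

For a finite-dimensional subspace $V\subseteq Q$ and a right ideal $L$, put $VL=\sum_{a\in V}aL$. Then $d(VL)\le d(L)\dim V$.

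## 3. A min–max formula

**Theorem 3.1.** *Let $V\subseteq Q$ be a finite-dimensional $K$-subspace and $0<t\le1$. Then*
$$\sup_{d(L)\le t}d(VL)=\inf_{U\subseteq V}\big(d(UQ)+t\dim (V/U)\big),$$
*where $L$ runs over right ideals and $U$ over $K$-subspaces.*

The formula resembles the shrunk-subspace formula for noncommutative rank [FR]. The first lemma below is a continuous counterpart of Amitsur's lemma on locally linearly dependent operators [Am]. The stabilization step at the end of the proof is inspired by stationarity arguments for secant varieties, as in [BC].

Given $a_1,\dots,a_n$ in a module $P$, call a right ideal $L$ *free for* $a_1,\dots,a_n$ if the map $L^n\to P$, $(x_i)\mapsto\sum a_ix_i$, is injective. This property passes to right ideals contained in $L$.

**Lemma 3.2.** *If $a_1,\dots,a_n\in P$ are $K$-linearly independent, then some nonzero right ideal is free for them.*

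*Proof.* We first find $\eta>0$ such that
$$d(aQ)\ge\eta\quad\text{for every nonzero }a\in E:=\operatorname{span}_K(a_1,\dots,a_n).\tag{3.1}$$
Let $E_\delta$ be the span of those $a\in E$ with $d(aQ)<\delta$. For all small $\delta>0$, this is a fixed subspace $E_0$. Every $a\in E_0$ satisfies $d(aQ)\le n\delta$ for all small $\delta$. Hence $E_0=0$, which gives (3.1).

Now induct on $n$. For $n=1$, take a complement of the kernel of $x\mapsto a_1x$. Let $n\ge2$, and suppose that no nonzero right ideal is free for $a_1,\dots,a_n$. Call $L$ *good* if it is nonzero and free for $a_1,\dots,a_{n-1}$.

Let $L$ be good, and consider the map $L\to P/\sum_{i<n}a_iL$ induced by $a_n$. A complement of its kernel in $L$ is free for $a_1,\dots,a_n$, so that complement is zero. Hence there are unique $\lambda_i^L\in\operatorname{End}(L)$ with
$$a_nx=\sum_{i<n}a_i\lambda_i^L(x)\qquad(x\in L).$$
If $0\ne L'\subseteq L$, then $L'$ is good, and by uniqueness $\lambda_i^L$ restricts to $\lambda_i^{L'}$. So $\lambda_i^L$ preserves every submodule of $L$. It therefore commutes with every idempotent of $\operatorname{End}(L)$, and is a scalar in $K$. Nested good right ideals give the same scalars.

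By induction, a good $L$ exists. Fix one, and put $b=a_n-\sum_{i<n}a_i\lambda_i^L\neq0$. Choose nonzero right ideals $L_0$ and $L_1\subseteq L$ such that multiplication by $b$ is injective on $L_0$. Shrink them so that
$$W=\sum_{i<n}a_i(L_0+L_1)$$
has $d(W)<\eta$.

By (3.1), the images $\bar a_1,\dots,\bar a_{n-1}$ in $P/W$ are linearly independent. By induction, some $L_2\ne0$ is free for them. Choose a nonzero module map $\phi:L_2\to L_0$. Since $\bar a_iL_0=0$, the right ideal $L_3=\{x+\phi(x):x\in L_2\}$ is also free for the $\bar a_i$.

For $j=2,3$, the right ideal $L_1+L_j$ is good. Indeed, suppose $\sum_{i<n} a_i(x_i+y_i)=0$ with $x_i\in L_1$ and $y_i\in L_j$. Reduction modulo $W$ gives $y_i=0$ for all $i$, and then $x_i=0$ for all $i$.

Both $L_1+L_j$ and $L$ contain $L_1$, so they give the same scalars. Thus $bL_2=bL_3=0$, and so $b\phi(L_2)=0$. This contradicts the choice of $L_0$ and $\phi$. ∎

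Fix $V$ as in Theorem 3.1. For a right ideal $W$, put
$$\kappa(W)=\dim \big(V/(V\cap W)\big).$$
Enlarging $W$ cannot increase $\kappa(W)$.

**Lemma 3.3.** *Let $\mathcal W$ be a finite set of right ideals and $0<s\le1$. There is a right ideal $L$ with $d(L)\le s$ and*
$$d(W+VL)\ge d(W)+s\,\kappa(W+VL)\qquad\text{for all }W\in\mathcal W.$$

*Proof.* Consider pairs $(e,v)$ of elements of $Q$ with $e=e^2$, $N(e)\le s$, $v=ve$, and
$$d(W+VvQ)\ge d(W)+N(e)\,\kappa(W+VvQ)\qquad(W\in\mathcal W).\tag{3.2}$$
The pair $(0,0)$ qualifies. Write $(e,v)\le(e',v')$ if $e=ee'=e'e$ and $v=v'e$. In that case $v'-v=v'(e'-e)$, so
$$N(v'-v)\le N(e'-e)=N(e')-N(e).$$

A chain $(e_i,v_i)$ is therefore a Cauchy net. Its limit $(e,v)$ satisfies $e=e^2$, $N(e)\le s$, $v=ve$, $e_i=e_ie=ee_i$ and $v_i=ve_i$. Since $v_iQ\subseteq vQ$,
$$d(W+VvQ)\ge d(W)+N(e_i)\kappa(W+Vv_iQ)\ge d(W)+N(e_i)\kappa(W+VvQ).$$
Passing to the limit gives (3.2). By Zorn's lemma, there is a maximal pair $(e,v)$.

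Suppose $N(e)<s$. For $W\in\mathcal W$, put $W'=W+VvQ$ and choose a basis of the image of $V$ in $Q/W'$. Together these bases form a linearly independent family in $\bigoplus_{W\in\mathcal W}Q/W'$. Lemma 3.2 gives $L'\ne0$ with
$$d(W'+VL')=d(W')+\kappa(W')d(L')\qquad(W\in\mathcal W).\tag{3.3}$$
(If the family is empty, any $L'$ works.) We may take $d(L')\le s-N(e)$.

Choose an idempotent $f$ orthogonal to $e$ with $N(f)=d(L')$, and choose $w=wf$ with $wQ=L'$. Then $(v+w)Q=vQ+L'$. By (3.2), (3.3) and the monotonicity of $\kappa$, the pair $(e+f,v+w)$ satisfies (3.2). This contradicts maximality. Hence $N(e)=s$, and $L=vQ$ works. ∎

*Proof of Theorem 3.1.* Let $\mu$ be the infimum and $n=\dim V$. If $V=U\oplus C$, then $VL\subseteq UQ+CL$. So the supremum is at most $\mu$.

For the converse, fix an integer $m\ge n+2$ and put $s=t/m$. We construct right ideals $L_1,L_2,\dots$ of dimension at most $s$. For a finite set $J$ of indices, write
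$$W_J=\sum_{j\in J}VL_j,\qquad U_J=V\cap W_J.$$
Given $L_1,\dots,L_{j-1}$, obtain $L_j$ from Lemma 3.3 applied to
$$\mathcal W_j=\{U_IQ+W_J: I,J\subseteq\{1,\dots,j-1\}\}.$$

By Ramsey's theorem, there is an infinite $H\subseteq\mathbb N$ such that, for each $r\le m$, the number $\dim U_J$ has the same value $u_r$ for all $r$-element sets $J\subseteq H$. We have $0\le u_1\le\dots\le u_m\le n$. Hence $u_r=u_{r+1}$ for some $r$ with $m-n-1\le r<m$.

If two $r$-element sets $J,J'\subseteq H$ satisfy $|J\cup J'|=r+1$, then $U_J=U_{J\cup J'}=U_{J'}$. Any two $r$-element subsets of $H$ are connected by such exchanges. So $U_J$ is one fixed subspace $U$ for all of them.

Choose $r$-element subsets $I$ and $J=\{j_1<\dots<j_r\}$ of $H$ with $\max I<j_1$. Put
$$Y_l=UQ+VL_{j_1}+\dots+VL_{j_l}\qquad(0\le l\le r).$$
Since $U=U_I$, we have $Y_{l-1}\in\mathcal W_{j_l}$. Since $U=U_J$, we have $UQ\subseteq Y_l\subseteq W_J$. Therefore $V\cap Y_l=U$ and $Y_r=W_J$. The choice of $L_{j_l}$ now gives
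$$d(Y_l)\ge d(Y_{l-1})+s\dim (V/U).$$
The right ideal $L=\sum_{j\in J}L_j$ thus satisfies $d(L)\le t$ and
$$d(VL)=d(Y_r)\ge d(UQ)+rs\dim (V/U)\ge\mu-\frac{n(n+1)t}{m}.$$
Let $m\to\infty$. ∎

## 4. Proof of Theorem A

The next proposition is a Rokhlin lemma with a single tower. Linear tiling arguments for finite-dimensional approximate representations appear in [Ba]. Here the tower is built inside an arbitrary continuous factor.

**Proposition 4.1.** *Let $V$ be $(S,\varepsilon)$-Følner, with $\dim V=n$. Then $Q$ has a subalgebra $B\cong M_n(K)$ such that every $s\in S$ is at distance less than $5\varepsilon$ from $B$.*

*Proof.* Let $U\subseteq V$ be a subspace, and write $UQ=fQ$ with $f$ idempotent. Since $(1-f)U=0$, condition (F2) gives
$$\dim (V/U)\ge\dim\big((1-f)V\big)\ge(1-d(UQ)-\varepsilon)n.$$
So the infimum in Theorem 3.1, with $t=1/n$, is at least $1-\varepsilon$. Choose $L$ with $d(L)\le1/n$ and $d(VL)>1-2\varepsilon$.

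Let $(e_{ij})$ be a full system of $n\times n$ matrix units in $Q$. Since $d(L)\le N(e_{11})$, we can write $L=vQ$ with $v=ve_{11}$. Let $a_1,\dots,a_n$ be a basis of $V$, and put
$$T=\sum_j a_jve_{1j}.$$
Then $Te_{j1}=a_jv$, so $TQ=VL$ and $N(T)>1-2\varepsilon$. By unit-regularity, $T=ug$ with $u$ a unit and $g$ an idempotent. Hence $N(u-T)=N(1-g)<2\varepsilon$.

For $s\in S$, write $V+sV=V\oplus C$. By (F1), $\dim C\le\varepsilon n$. Write
$$sa_j=\sum_i\lambda_{ij}a_i+c_j\qquad(\lambda_{ij}\in K,\ c_j\in C),$$
and put $X_s=\sum_{i,j}\lambda_{ij}e_{ij}$. Then
$$sT-TX_s=\sum_jc_jve_{1j}\in CL.$$
This element has rank at most $d(CL)\le\varepsilon$. Consequently,
$$N(s-uX_su^{-1})=N(su-uX_s)\le\varepsilon+2N(u-T)<5\varepsilon.$$
Take $B=u\big(\sum_{i,j} Ke_{ij}\big)u^{-1}$. ∎

**Lemma 4.2.** *A subalgebra $A\cong\prod_{i=1}^lM_{n_i}(D_i)$ of $Q$, where the $D_i$ are amenable division $K$-algebras, is approximately matricial.*

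*Proof.* Suppose first that $A$ is a division algebra. Its nonzero elements are units of $Q$. So $\dim aV=\dim V$ for every finite-dimensional $V\subseteq A$ and every nonzero $a\in Q$. Thus (F2) is automatic, and Proposition 4.1 applies.

In general, let $e^{(i)}_{pq}$ be the matrix units of $A$. Then $D_i$ is a subalgebra of the continuous factor $e^{(i)}_{11}Qe^{(i)}_{11}$, whose centre is $Ke^{(i)}_{11}$. A finite subset of $A$ has finitely many matrix entries in each $D_i$. By the first case, these entries lie as close as we wish to a matricial subalgebra $B_i$ of that corner. The algebra
$$\bigoplus_i\sum_{p,q}e^{(i)}_{p1}B_ie^{(i)}_{1q}\cong\prod_iM_{n_i}(B_i)$$
gives the required approximation. ∎

We next recall the zigzag description of the dominion, due to Silver, Mazet and Isbell (see [Is]).

**Lemma 4.3.** *Let $A$ be a subring of any ring $R$, and form the dominion in $R$.*

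(a) *Every $r\in\operatorname{Dom}(A)$ can be written as $r=\alpha M\beta$, where $\alpha$ is a row and $\beta$ a column over $R$, and the matrices $M$, $\alpha M$, $M\beta$ have entries in $A$.*

(b) *If $M$, $\alpha M$, $M\beta$ have entries in $\operatorname{Dom}(A)$, then $\alpha M\beta\in\operatorname{Dom}(A)$.*

*Proof.* (a) Take a generating family $(y_j)$ of the left $A$-module $R$ with $y_0=1$ and $y_1=r$. Apply the standard criterion for the vanishing of a tensor to $r\otimes y_0-1\otimes y_1=0$. It gives finitely many $\alpha_i\in R$ and a finitely supported family $m_{ij}\in A$ such that $\sum_jm_{ij}y_j=0$ for all $i$, and $\sum_i\alpha_im_{ij}$ equals $r$ for $j=0$, equals $-1$ for $j=1$, and vanishes otherwise. Take $M=(m_{ij})_{j\ne0}$ and $\beta=(-y_j)_{j\neq0}$, omitting indices of zero columns.

(b) With $\xi=1\otimes1$, we have $\alpha M\beta\,\xi=\alpha\,\xi\, M\beta=\alpha M\,\xi\,\beta=\xi\,\alpha M\beta$. ∎

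**Proposition 4.4.** *If $Q$ is rationally generated by a countable approximately matricial set $X$, then $Q\cong\mathcal M_K$.*

*Proof.* Choose matricial subalgebras $B_j$ with $\operatorname{dist}(x,B_j)\to0$ for every $x\in X$. The set
$$E=\{x\in Q:\operatorname{dist}(x,B_j)\to0\}$$
is a closed subalgebra, so it contains the algebra $A$ generated by $X$.

Let $r=\alpha M\beta\in\operatorname{Dom}(A)$ be as in Lemma 4.3(a). There are matrices $M_j,a_j,b_j$ over $B_j$ whose rank distances from $M,\alpha M,M\beta$, respectively, are at most $\delta_j$, where $\delta_j\to0$. Thus
$$\operatorname{rk}(a_j-\alpha M_j)\le2\delta_j,\qquad \operatorname{rk}(b_j-M_j\beta)\le2\delta_j.$$
Since $B_j$ is regular, there is a matrix $Z_j$ over $B_j$ with $M_jZ_jM_j=M_j$. The element $a_jZ_jb_j\in B_j$ is within $4\delta_j$ of $\alpha M_jZ_jM_j\beta=\alpha M_j\beta$, and hence within $5\delta_j$ of $r$.

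So $\operatorname{Dom}(A)\subseteq E$, and therefore $E=Q$. In particular, $Q$ is approximately matricial. The $B_j$ generate a dense subalgebra of countable dimension, so Theorem AC applies. ∎

*Proof of Theorem A.* The implications (2)⇒(1) and (3)⇒(1) follow from Theorem AC, together with Proposition 4.1 and Lemma 4.2 respectively. Propositions 4.1 and 4.4 give (4)⇒(1).

Conversely, let $Q=\mathcal M_K$. Then (3) is clear. Let $V=M_{2^j}(K)\subseteq Q$. It satisfies (F1) for all $s\in V$. For $a\in Q$, the set $\{x\in V:ax=0\}$ equals $fV$ for an idempotent $f\in V$. Since $af=0$,
$$\dim aV=(1-N(f))\dim V\ge N(a)\dim V.$$
So (F2) holds as well. This proves (2). It also proves (4), with $X$ the set of standard matrix units of all the algebras $M_{2^j}(K)$. ∎

**Corollary 4.5.** *Let $B$ be the direct limit of any sequence of finite-dimensional separable algebras $B_j$ over a field $k$. If the completion $Q$ of $B$ for a pseudo-rank function is a continuous factor, then $Q\cong\mathcal M_K$, where $K$ is the centre of $Q$.*

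*Proof.* The $K$-span of the image of $B_j$ is a quotient of $K\otimes_kB_j$. It is therefore semisimple and finite-dimensional over $K$. Finite-dimensional division algebras are amenable, so condition (3) holds. ∎

## 5. Division rings

*Proof of Theorem B.* It is known that $\mathcal M_D$ has centre $K$ (cf. [Go2]), but we include a proof.

Let $z$ be central and $0<\varepsilon<1/8$. Choose $y\in M_n(D)$, with $n=2^j\ge4$, such that $N(z-y)<\varepsilon$. Then $N(uy-yu)<2\varepsilon$ for all $u\in M_n(D)$.

Take a maximal family $v_1,\dots,v_r$ in the right vector space $D^n$ such that $v_1,yv_1,\dots,v_r,yv_r$ are independent, and let $W$ be the span of these $2r$ vectors. Choosing $u$ to kill the $v_i$ and fix the $yv_i$ shows that $r<2\varepsilon n$.

Let $\pi$ be the projection along $W$ onto a complement $C$. By maximality, $\pi y|_C$ preserves every line of $C$. Since $\dim_DC\ge2$, it is multiplication by some $\lambda\in K$. Thus $\pi(y-\lambda)\pi=0$, and $N(y-\lambda)\le4r/n<8\varepsilon$. So $z$ lies in the closure of $K$. Distinct scalars are at distance one, so $z\in K$.

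Now let $X$ consist of a countable generating set of the division algebra $D$ and the standard matrix units of all the rings $M_{2^j}(D)$. Every finite subset of $X$ lies in some $M_{2^j}(D)$, so $X$ is approximately matricial by Lemma 4.2. The dominion of the algebra generated by $X$ is closed under inverses. It therefore contains $D$, and hence every $M_{2^j}(D)$. Proposition 4.4 applies. ∎

**Example.** Let $K$ have characteristic zero, and let $D_m$ be the division ring of fractions of the $m$-th Weyl algebra. Its centre is $K$. Let $V_j$ be the span of the monomials of degree at most $j$. The elements $a\in D_m$ with $\dim(V_j+aV_j)/\dim V_j\to1$ form a division subalgebra containing the generators, so $D_m$ is amenable. Hence
$$\mathcal M_{D_m}\cong\mathcal M_K\quad\text{for all }m,$$
although the $K$-algebras $D_m$ are pairwise non-isomorphic [GK].

## 6. Amenable groups

Let $\mathcal N(G)$ be the group von Neumann algebra, with trace $\tau$. The ring $\mathcal U(G)$ is $*$-regular and complete in the rank metric. The rank $\operatorname{rk}M$ of a matrix over it is the unnormalized trace of its range projection. For elements we also write $N$. The $*$-regular closure of $k[G]$ is the smallest regular $*$-subring of $\mathcal U(G)$ containing $k[G]$, and $c_k(G)$ is its metric closure.

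The following trace estimate is standard (cf. [E1]).

**Lemma 6.1.** *Let $F\subseteq G$ be finite, and let $M$ be an $m\times n$ matrix over $\mathcal U(G)$. Then*
$$\dim_{\mathbb C}M(\mathbb CF)^n\ge|F|\operatorname{rk}M.$$
*If $M$ has entries in $\mathbb CS$ for a finite $S\subseteq G$, then also $\dim_{\mathbb C}M(\mathbb CF)^n\le|SF|\operatorname{rk}M$.*

*Proof.* Let $P\in M_n(\mathcal N(G))$ be a projection, acting on $\ell^2(G)^n$. Its compression to $(\mathbb CF)^n$ is positive and has trace $|F|\operatorname{rk}P$. So a subspace of $(\mathbb CF)^n$ fixed pointwise by $P$ has dimension at most $|F|\operatorname{rk}P$.

For the first inequality, apply this to the kernel projection of $M$, which has rank $n-\operatorname{rk}M$. For the second, apply it to the range projection of $M$ and the subspace $M(\mathbb CF)^n\subseteq(\mathbb C SF)^m$. ∎

For amenable $G$ with a left Følner sequence $(F_j)$, we obtain Elek's formula for matrices over $\mathbb C[G]$:
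$$\operatorname{rk}M=\lim_j|F_j|^{-1}\dim_{\mathbb C}M(\mathbb CF_j)^n.\tag{6.1}$$
In particular, if $M$ has coefficients in a subfield $k'\subseteq \mathbb C$, then applying a field embedding $k'\to\mathbb C$ to the coefficients does not change $\operatorname{rk}M$.

*Proof of Theorem C.* Put $Q=c_k(G)$. The conclusions of Steps 2 and 3 are known in greater generality from work of Jaikin-Zapirain [JZ]. We give short proofs.

*Step 1: $Q$ is simple artinian or a continuous factor.* By [Go, Theorems 19.6 and 19.7], $Q$ is regular and self-injective on both sides. It is a $*$-subring of $\mathcal U(G)$, and it is directly finite because it has a rank function.

Since $G$ is ICC, only scalars in $\mathcal U(G)$ commute with $G$. So the centre of $Q$ is $Q\cap\mathbb C$, which has no nontrivial idempotents. By general comparability [Go, Chapter 9], of any two finitely generated projective modules, one embeds in the other.

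If $x\ne0$ and $nN(x)>1$, it follows that $Q$ is a direct summand of $(xQ)^n$, so $QxQ=Q$. Hence $Q$ is simple, of type $\mathrm I_f$ or $\mathrm{II}_f$, as claimed.

*Step 2: $\operatorname{Dom}(k[G])$ is dense in $Q$.* By Lemma 4.3, this dominion is closed under $*$. Let $x$ belong to it, and denote Moore–Penrose (relative) inverses in $Q$ by $\dagger$. Put
$$M=x^*xx^*,\qquad\alpha=(x^*x)^\dagger,\qquad\beta=(xx^*)^\dagger.$$
Then $\alpha M=M\beta=x^*$ and $\alpha M\beta=x^\dagger$. By Lemma 4.3(b), $x^\dagger$ lies in the dominion. The dominion is thus a regular $*$-subring, so it contains the $*$-regular closure of $k[G]$.

*Step 3: the centre of $Q$ is $k$.* Write $r\in\operatorname{Dom}(k[G])$ as $\alpha M\beta$, as in Lemma 4.3(a). Row and column operations over $\mathcal U(G)$ give
$$\operatorname{rk}\begin{pmatrix}M&M\beta\\ \alpha M&\mu\end{pmatrix}=\operatorname{rk}M+N(\mu-r)\qquad(\mu\in\mathbb C).\tag{6.2}$$
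Let $\lambda\in Q\cap\mathbb C$, and choose such an $r$ with $N(\lambda-r)<1/2$. If $\lambda\notin k$, there is a $k$-embedding $\sigma:k(\lambda)\to\mathbb C$ with $\sigma(\lambda)\ne\lambda$. By (6.1) and (6.2),
$$N(\sigma(\lambda)-r)=N(\lambda-r)<1/2.$$
The nonzero scalar $\lambda-\sigma(\lambda)$ then has rank less than $1$, which is absurd.

*Step 4: the dichotomy.* Suppose all matrices over $k[G]$ have rank in $\frac1m\mathbb Z$. By (6.2) with $\mu=0$ and by Step 2, $N(Q)\subseteq\frac1m\mathbb Z$. So $Q\cong M_n(D)$ by Step 1, and $D$ has centre $k$ by Step 3.

Otherwise $Q$ is not simple artinian, so it is a continuous factor with centre $k$. By Step 2, it is rationally generated by $G$. Given a finite $S\subseteq G$ and $\varepsilon>0$, choose a nonempty finite $F\subseteq G$ with $|F\cup sF|\le(1+\varepsilon)|F|$ for all $s\in S$. Then $V=kF$ satisfies (F1). By Lemma 6.1, every $a\in Q$ satisfies
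$$\dim_kaV\ge\dim_{\mathbb C}(a\,\mathbb CF)\ge N(a)|F|,$$
which gives (F2). By Theorem A, $Q\cong\mathcal M_k$.

Finally, a finite subgroup $H\le G$ gives the idempotent $|H|^{-1}\sum_{h\in H}h$, of rank $1/|H|$. This proves the last assertion. ∎

## 7. Limits of Theorem C

Ara and Claramunt [AC, §4] also ask for conditions under which $c_k(G)$ is $*$-isomorphic to $\mathcal M_k$ with its conjugate-transpose involution. The hypotheses of Theorem C do not suffice. Let $S_\infty=\bigcup_n S_n$ be the finitary symmetric group.

**Proposition 7.1.** *Let $G=(\mathbb Z\wr\mathbb Z)\times S_\infty$. Then $c_{\mathbb C}(G)$ and $\mathcal M_{\mathbb C}$ are isomorphic as algebras, but not as $*$-rings.*

*Proof.* The group $G$ is amenable and ICC, and has finite subgroups of unbounded order. So Theorem C gives the algebra isomorphism.

Let $H=\mathbb Z\wr\mathbb Z$, generated by commuting elements $z_i$ ($i\in\mathbb Z$) and by $t$ with $tz_it^{-1}=z_{i+1}$. The ring $\mathbb C[H]$ is a skew Laurent extension of a commutative domain, hence an Ore domain. Its nonzero elements act injectively on $\mathbb C[G]$, so they have rank one by (6.1). Its division ring of fractions $D$ is therefore a $*$-subring of $\mathcal U(G)$.

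Put $h=z_0+z_0^{-1}$. We claim that, for $c\in\mathbb R$ and $w_1,\dots,w_n\in D$,
$$\sum_jw_j^*(h-c)w_j=0\quad\Longrightarrow\quad w_1=\dots=w_n=0.\tag{7.1}$$
Clearing denominators on the right, we may assume $w_j\in\mathbb C[H]$. Choose a nondegenerate closed arc $I$ of the unit circle on which $\zeta+\bar\zeta-c$ does not vanish. Each $(\zeta_i)\in I^{\mathbb Z}$ defines a unitary representation of $H$ on $\ell^2(\mathbb Z)$ by
$$z_i\delta_m=\zeta_{i-m}\delta_m,\qquad t\delta_m=\delta_{m+1}.$$
In this representation $h-c$ is definite, so every $w_j$ acts as zero. Write $w_j=\sum_lt^lf_{jl}(z)$ and apply it to $\delta_0$. We find that the Laurent polynomials $f_{jl}$ vanish on $I^{\mathbb Z}$. They are therefore zero, which proves (7.1).

Let $R$ be the subring of $\mathcal U(G)$ generated by $D$ and $S_\infty$. It is the union of the images of the $*$-rings
$$D\otimes_{\mathbb C}\mathbb C[S_n]\cong\prod_iM_{n_i}(D),$$
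where each factor carries the $*$-transpose involution. So $R$ is a regular $*$-subring, and its closure contains $c_{\mathbb C}(G)$.

By (7.1), a square matrix $v$ over $D$ has the same kernel as $v^*(h-c)v$, so the two generate the same left ideal. Passing to $R$ and then to its closure gives
$$N(v^*(h-c)v)=N(v)\qquad\text{for all }v\in c_{\mathbb C}(G),\ c\in\mathbb R.\tag{7.2}$$

No self-adjoint $h\in\mathcal M_{\mathbb C}$ has the corresponding property. Indeed, approximating and symmetrizing gives a Hermitian matrix $h'$, of even size $2m$, with $N(h-h')<1/2$. Let $\mu_1\le\dots\le\mu_{2m}$ be its eigenvalues, with orthonormal eigenvectors $\xi_i$, and put $c=\mu_m$. For $i\le m$, the span of $\xi_i$ and $\xi_{m+i}$ contains a unit vector that is isotropic for $h'-c$. The projection $p$ onto the span of these $m$ vectors satisfies $p(h'-c)p=0$. Hence
$$N(p(h-c)p)<1/2=N(p).$$

A $*$-ring isomorphism preserves the unique rank function and the set $\mathbb R$ of central self-adjoint elements. So (7.2) rules one out. ∎

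**Remark 7.2.** The amenability hypothesis cannot be dropped from Theorem C. The argument is close to ideas in [Sc].

Suppose $G$ is ICC and $c_k(G)\cong\mathcal M_k$. For finite $S\subseteq G$ and $\varepsilon>0$, there is then an idempotent $e$ of rank $1/2$ with $N(geg^{-1}-e)<\varepsilon$ for all $g\in S$. By [AC, Lemma 4.2(c)], taking range projections is $4$-Lipschitz for the rank metric. The range projection $p$ of $e$ therefore satisfies $\tau(p)=1/2$ and
$$\|gpg^{-1}-p\|_2^2\le N(gpg^{-1}-p)<4\varepsilon.$$
So $\mathcal N(G)$ has property $\Gamma$. This fails for the free product $G=S_\infty*\mathbb Z$ [MvN], although $c_k(G)$ is a continuous factor by Step 1 above. We do not decide whether $c_k(G)\cong\mathcal M_k$ forces $G$ to be amenable.

## References

[AC] P. Ara, J. Claramunt, *Uniqueness of the von Neumann continuous factor*, Canad. J. Math. 70 (2018), 961–982.

[AC2] P. Ara, J. Claramunt, *Sylvester matrix rank functions on crossed products*, arXiv:1902.06476.

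[Am] S. A. Amitsur, *Generalized polynomial identities and pivotal monomials*, Trans. Amer. Math. Soc. 114 (1965).

[Ba] B. Bachner, *Linear sofic representations of amenable algebras*, arXiv:2602.05039.

[BC] A. T. Blomenhofer, A. Casarotti, *Nondefectivity of invariant secant varieties*, preprint, 2023.

[Co] A. Connes, *Classification of injective factors*, Ann. of Math. 104 (1976), 73–115.

[DH] B. P. Dawkins, I. Halperin, *The isomorphism of certain continuous rings*, Canad. J. Math. 18 (1966), 1333–1344.

[E1] G. Elek, *On the analytic zero divisor conjecture of Linnell*, Bull. London Math. Soc. 35 (2003).

[E2] G. Elek, *The amenability and non-amenability of skew fields*, Proc. Amer. Math. Soc. 134 (2006).

[E3] G. Elek, *Connes embeddings and von Neumann regular closures of amenable group algebras*, Trans. Amer. Math. Soc. 365 (2013), 3019–3039.

[E4] G. Elek, *Lamplighter groups and von Neumann's continuous regular ring*, Proc. Amer. Math. Soc. 144 (2016), 2871–2883.

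[FR] M. Fortin, C. Reutenauer, *Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank*, Sém. Lothar. Combin. 52 (2004).

[GK] I. M. Gelfand, A. A. Kirillov, *Sur les corps liés aux algèbres enveloppantes des algèbres de Lie*, Publ. Math. IHÉS 31 (1966).

[Go] K. R. Goodearl, *Von Neumann Regular Rings*, 2nd ed., Krieger, 1991.

[Go2] K. R. Goodearl, *Centers of regular self-injective rings*, Pacific J. Math. 76 (1978), 381–395.

[Ha] I. Halperin, *Von Neumann's manuscript on inductive limits of regular rings*, Canad. J. Math. 20 (1968), 477–483.

[Is] J. R. Isbell, *Epimorphisms and dominions IV*, J. London Math. Soc. (2) 1 (1969).

[Ji] B. Jiang, *Uniqueness of rank-metric completions of Bratteli systems*, arXiv:2609.12924.

[JZ] A. Jaikin-Zapirain, *The base change in the Atiyah and the Lück approximation conjectures*, Geom. Funct. Anal. 29 (2019).

[MvN] F. J. Murray, J. von Neumann, *On rings of operators IV*, Ann. of Math. 44 (1943), 716–808.

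[Sc] F. M. Schneider, *Group von Neumann algebras, inner amenability, and unit groups of continuous rings*, arXiv:2211.03537.
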